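\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}

\def\bC{\mathbf{C}}
\def\bR{\mathbf{R}}
\def\bV{\mathbf{V}}
\def\bZ{\mathbf{Z}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\theoremstyle{plain}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\title{The universal Endomorphismensatz by a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
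We give a short proof of Taylor's theorem that the universal monodromic big tilting sheaf has endomorphism ring $R \otimes_{R^W} R$. We replace the Whittaker sheaf by a real cone that is its own Fourier transform. This computes the determinant of restriction to the Bruhat strata, and the theorem follows because Steinberg's monomials have the same determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with Weyl group $W$. Choose a Borel $B = TN$, and let $N^-$ be the opposite maximal unipotent subgroup. The $B$-orbits $j_w: Y_w \hookrightarrow Y$ stratify base affine space $Y \coloneqq G/N$. Sheaves have coefficients in any field $k$, and $R \coloneqq k[\Lambda]$ is the group algebra of the coweights of $T$.

A complex on $Y$ is weakly $B$-constructible if its cohomology sheaves are locally constant on each $Y_w$, with no finiteness condition on stalks. The ring $R \otimes R$ acts on every such complex by bimonodromy, that is, by monodromy for the left and right actions of $T$. All functors are derived.

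\subsection{The universal Endomorphismensatz}
We take the definition of the big tilting sheaf from \cite{T}, which follows \cite{IY, LNY}. Fix a homomorphism $f: N^- \rightarrow \bC$ that is nonzero on every negative simple root subgroup. Let $\chi_{\bC}$ be the complex $\exp_! k_{\bC} \rightarrow k_{\bC}$, in degrees $-1$ and $0$, that defines vanishing cycles in \cite[\S 8.6]{KS}. Let $\chi_Y$ be the extension by zero of $f^* \chi_{\bC}[-\dim T]$ along $N^- \hookrightarrow Y$. Then
\[\Xi \coloneqq \Av_{(B)!} \chi_Y,\]
where $\Av_{(B)!}$ is left adjoint to the inclusion of weakly $B$-constructible complexes. It is a shifted $!$-pushforward along the action of the universal cover of $B$, so $\Xi$ is bounded. Otherwise we only use the adjunction
\[\bV(K) \coloneqq \Hom(\Xi, K) \simeq \Hom(\chi_Y, K)\]
for weakly $B$-constructible $K$. Our purpose is a new proof of the main theorem of \cite{T}.

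\begin{theorem}\label{main}
Suppose $G$ has connected center. Then $\Hom(\Xi, \Xi)$ is concentrated in degree $0$, and bimonodromy induces a ring isomorphism
\[R \otimes_{R^W} R \xrightarrow{\sim} \Hom(\Xi, \Xi).\]
\end{theorem}

The proof also works when $k$ is a commutative ring of finite global dimension, such as $\bZ$. Appendix \ref{Disconnected} removes the hypothesis on the center. We do not revisit the Struktursatz and Koszul duality of \cite{T}, which are extended to Kac--Moody groups in \cite{EE}.

\subsection{Earlier proofs}
The original Endomorphismensatz is due to Soergel \cite{So}, and its pro-unipotent version is in \cite{BY, BR}. Bezrukavnikov and Riche embed the endomorphism ring in a product indexed by $W$, and identify the image using results of \cite{KK, AJS}. Taylor proves that $\bV$ takes convolution to tensor product, splits $\Xi$ into rank one tilting sheaves near the generic points of each wall, and applies Hartogs' lemma.

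We keep the embedding of \cite{BR}, but calculate only its determinant. This requires no convolution, perverse t-structure, costandard filtration, rank one tilting sheaf, or localization. The Pittie--Steinberg theorem comes out of the argument and is not assumed. Besides standard facts about reductive groups, we quote only general sheaf theory from \cite{KS}.

Several ideas are borrowed. The Yoneda argument for the stalks of $\Xi$ is from \cite{T}. The monomials in Section \ref{Determinants} and the calculation of their leading term are Steinberg's \cite{St}, and his basis is also used in \cite[\S 8]{BR}. Symplectic Fourier transforms on $Y$ go back to Gelfand and Graev, and for sheaves to Kazhdan and Laumon \cite{KL}. Proposition \ref{SelfDual} is a topological counterpart of the functional equation for Whittaker functions \cite{J}.

\subsection{Proof outline}
We write $\beta$ for a coroot, and $\alpha$ for the simple coroot of a simple reflection $s$. Let $2\rho$ be the sum of the positive coroots. Put
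\[d_w \coloneqq \prod_{\beta > 0, \; w^{-1}\beta < 0} (1 - e^{-\beta}) \qquad \text{and} \qquad d \coloneqq \prod_{w \in W} d_w = \prod_{\beta > 0} (1 - e^{-\beta})^{|W|/2}.\]

First, $\bV$ is corepresented by the constant sheaf on a cone $C \subset Y$, and this sheaf is fixed by the Fourier transform attached to each $s$. By induction on length, $\bV$ therefore sends the map $\Delta_w \rightarrow \nabla_w$ from standard to costandard to $d_w: R \rightarrow R$.

Second, restriction to the strata is a triangular map $\Hom(\Xi, \Xi) \rightarrow \prod_W R$ with diagonal entries $d_w$. Steinberg's monomials give $|W|$ endomorphisms whose restrictions have determinant $d$ up to a unit. Hence they are a basis.

\section{The Whittaker cone}
Here we fix conventions and describe $\bV$ by a subset of $Y$. We use bounded complexes in the analytic topology. For a locally closed subset $Z$, the constant sheaf on $Z$ extended by zero is denoted $k_Z$.

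\subsection{Monodromy}
Let $T$ or $B$ act on a space $X$, and let $H$ be its universal cover, which is contractible. A complex $K$ has cohomology locally constant along the orbits if and only if its pullbacks along the action and projection $H \times X \rightarrow X$ are isomorphic \cite[Proposition 2.7.8]{KS}. There is then a unique such isomorphism that is the identity on $\{1\} \times X$. Restricting it to $\lambda \in \Lambda \subset H$ defines the monodromy $e^{\lambda}$, an automorphism natural in $K$. On the stalk at $x$ it is transport around the loop $\lambda(e^{i\theta})x$. By base change, the functors $g^*, g_!, g_*$ of an equivariant map preserve local constancy along orbits and commute with monodromy. Compare \cite[\S 2]{BR}.

Unless we say otherwise, $R$ acts by \emph{left} monodromy.

\subsection{Local systems on strata}
Let $\Loc(Y_w)$ be the category of complexes on $Y_w \simeq \bC^{\ell(w)} \times T$ with locally constant cohomology. Write $L_{\circ}$ for the stalk of $L \in \Loc(Y_w)$ at a point. Different points give isomorphic functors.

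Let $R_{Y_w}$ be the $!$-pushforward of the constant sheaf on the universal cover of $Y_w$. That cover is contractible, so
\beq \label{Stalk} \Hom(R_{Y_w}, L) \simeq L_{\circ} \qquad \text{and} \qquad \End(R_{Y_w}) = R.\eeq
Since $\dot{w} t = w(t) \dot{w}$, right monodromy by $r \in R$ acts on $R_{Y_w}$ as $w(r)$. Put $n_w \coloneqq \ell(w) + \dim T$, and
\[\Delta_w \coloneqq j_{w!} R_{Y_w}[n_w], \qquad \nabla_w \coloneqq j_{w*} R_{Y_w}[n_w].\]

\subsection{The cone}
Let $A \coloneqq \Lambda \otimes \bR_{>0} \subset T$. Define the Whittaker cone
\[C \coloneqq \{naN \; : \; n \in N^-, \; a \in A, \; \re f(n) \geq 0\} \; \subset \; Y.\]

\begin{lemma}\label{Cone}
For weakly $B$-constructible $K$, there is a natural isomorphism $\bV(K) \simeq \Hom(k_C, K)$.
\end{lemma}
\begin{proof}
Choose an open neighborhood $\Omega \simeq \bR^{2 \dim T}$ of $A$ in $T$. On the open subset $N^- \times \Omega \subset Y$ we have $K \simeq p^!(K|_{N^-})[-2\dim T]$, where $p$ is the projection to $N^-$. Moreover
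\[p_! \chi_Y \simeq f^* \chi_{\bC}[-\dim T] \qquad \text{and} \qquad p_! k_C \simeq f^* k_{\{\re \geq 0\}}[-\dim T].\]
So by adjunction it suffices to show $\Hom(\chi_{\bC}, F) \simeq \Hom(k_{\{\re \geq 0\}}, F)$ for $F \coloneqq f_*(K|_{N^-})$.

Conjugation by the coweight $2\rho$ preserves each $N^- \cap Y_w$ and scales $f$ with weight $-2$. Hence $F$ is locally constant on $\bC^{\times}$. A branch of the logarithm gives a map $k_{\{\re < 0\}} \rightarrow \exp_! k_{\bC}$ over $k_{\bC}$. It becomes an isomorphism under $\Hom(-, F)$, since both sides compute the stalk $F_{-1}$. The cones of the two maps to $k_{\bC}$ are $k_{\{\re \geq 0\}}$ and $\chi_{\bC}$.
\end{proof}

\section{Fourier transform}
Here we show that $k_C$ is its own Fourier transform, and deduce the values of $\bV$ on standard and costandard extensions.

\subsection{The Fourier--Sato transform}
Let $V \rightarrow S$ be a real vector bundle. A complex $F$ on $V$ is conic if it is locally constant along the $\bR_{>0}$-orbits. Its transform is $F^{\wedge} \coloneqq q_{2!} q_1^* F$, where $q_1, q_2$ are the projections from $\{\langle x, \xi \rangle \leq 0\} \subset V \times_S V^*$. Thus
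\beq \label{FourierStalk} (F^{\wedge})_{\xi} \simeq \Gamma_c(\{x : \langle x, \xi \rangle \leq 0\}, F),\eeq
where $x$ runs over the fiber of $V$ dual to the one containing $\xi$. We quote four facts from \cite{KS}.
\begin{enumerate}[label=(F\arabic*)]
\item \label{Equiv} The transform is an equivalence between conic complexes on $V$ and on $V^*$ (Theorem 3.7.9).
\item \label{Base} It commutes with $g^*, g_!, g_*$ when $g: S' \times_S V \rightarrow V$ is a base change (Proposition 3.7.13).
\item \label{Product} It commutes with external tensor products (Proposition 3.7.15).
\item \label{Contract} If $S$ is a point and $F$ is conic, then $\Gamma_{\{0\}}(V, F) \simeq \Gamma_c(V, F)$ (Proposition 3.7.5).
\end{enumerate}

\subsection{The plane bundle}\label{Plane}
Assume for now that $[G, G]$ is simply connected, and fix a simple reflection $s$. Identify the corresponding subgroup with $\SL(2)$ in such a way that
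\[\alpha(z) = \big(\begin{smallmatrix} z & 0 \\ 0 & z^{-1} \end{smallmatrix}\big), \qquad \text{and} \qquad y(t) \coloneqq \big(\begin{smallmatrix} 1 & 0 \\ t & 1 \end{smallmatrix}\big) \quad \text{satisfies} \quad f(y(t)) = t.\]
Let $Q$ be the product of this $\SL(2)$ with the unipotent radical of the minimal parabolic $P_s$. It acts on $\bC^2$ through $\SL(2)$, and the stabilizer of $(1,0)$ is $N$. Therefore $gN \mapsto [g, (1,0)]$ identifies $Y$ with the complement of the zero section in
\[V \coloneqq G \times^Q \bC^2 \longrightarrow G/Q.\]

Identify $V^*$ with $V$ by the pairing $\langle x, \xi \rangle \coloneqq \re(\xi_1 x_2 - \xi_2 x_1)$, and put $\Phi F \coloneqq F^{\wedge}[2]$. The maps $q_1, q_2$ are $G$-equivariant, so $\Phi$ preserves local constancy along $B$-orbits and commutes with left monodromy.

\begin{proposition}\label{SelfDual}
We have $\Phi k_C \simeq k_C$. Consequently, for conic $F$ on $V$, there is a natural isomorphism
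\[\Hom(k_C, F|_Y) \simeq \Hom(k_C, (\Phi F)|_Y).\]
\end{proposition}
\begin{proof}
Write $N^- = N_0 \cdot y(\bC)$ and $A = A_0 \cdot \alpha(\bR_{>0})$, where $N_0 \coloneqq \ker f$ and $A_0$ is the centralizer of $\SL(2)$ in $A$. Since $y(t)\alpha(z)$ sends $(1,0)$ to $(z, zt)$, the base change
\[g: N_0A_0 \times \bC^2 \rightarrow V, \qquad (h, x) \mapsto [h, x]\]
maps $N_0A_0 \times C_0$ homeomorphically onto $C$, where
\[C_0 \coloneqq \{x_1 \in \bR_{>0}, \; \re x_2 \geq 0\} \; \subset \; \bC^2.\]
By \ref{Base} it suffices to show $k_{C_0}^{\wedge} \simeq k_{C_0}[-2]$.

The cone $C_0$ is a product of four subsets of $\bR$. Their transforms are read off from \eqref{FourierStalk}:
\[\begin{array}{l|cccc}
\text{coordinate} & \re x_1 & \im x_1 & \re x_2 & \im x_2 \\
\text{sheaf} & k_{(0, \infty)} & k_{\{0\}} & k_{[0, \infty)} & k_{\bR} \\ \hline
\text{dual coordinate} & -\re \xi_2 & \im \xi_2 & \re \xi_1 & -\im \xi_1 \\
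\text{transform} & k_{(-\infty, 0]}[-1] & k_{\bR} & k_{(0, \infty)} & k_{\{0\}}[-1]
\end{array}\]
The product of the last row is $k_{C_0}[-2]$, so \ref{Product} gives the first claim. The second follows from \ref{Equiv}, because $C$ lies in the open subset $Y \subset V$.
\end{proof}

\subsection{Standards and costandards}
Now let $G$ be arbitrary again. The next proposition contains all the geometry needed for Theorem \ref{main}.

\begin{proposition}\label{Key}
There are isomorphisms, natural in $L \in \Loc(Y_w)$,
\[\bV(j_{w!}L) \simeq L_{\circ}[-n_w] \qquad \text{and} \qquad \bV(j_{w*}L) \simeq L_{\circ}[-n_w],\]
under which the canonical map $j_{w!}L \rightarrow j_{w*}L$ induces multiplication by $d_w$.
\end{proposition}
\begin{proof}
Choose a finite central cover of $G$ with simply connected derived group. It gives a covering of $Y$ that maps the Whittaker cone upstairs homeomorphically onto $C$. Pullback along this covering commutes with $j_{w!}$, $j_{w*}$, stalks, monodromy by coroots, and (by Lemma \ref{Cone}) with $\bV$. So we may assume $[G,G]$ is simply connected.

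For $w = 1$ the stratum $Y_1 = T$ is closed and meets $C$ in $A$. Both sides are $\Hom(k_A, L) \simeq L_{\circ}[-\dim T]$, and $d_1 = 1$.

Assume the proposition for $w$, and suppose $w < ws$. Let $L \in \Loc(Y_{ws})$, and let $V$ be the plane bundle for $s$. Its restriction $V_w$ to the $B$-orbit of $\dot{w}Q$ meets $Y$ in $Y_w \sqcup Y_{ws}$. Write
\[Y_{ws} \overset{a}{\hookrightarrow} V_w \overset{b}{\hookrightarrow} V, \qquad F_? \coloneqq b_? a_? L \quad \text{for} \quad ? \in \{!, *\}.\]
Then $F_! \rightarrow F_*$ restricts on $Y$ to the canonical map $j_{ws!}L \rightarrow j_{ws*}L$. We calculate its Fourier transform.

The fiber $\{[\dot{w}, x]\} \simeq \bC^2$ meets $Y_{ws}$ in $\{x_2 \neq 0\}$, and meets $Y_w$ in the punctured line $\{x_2 = 0, \, x_1 \neq 0\}$. By $B$-homogeneity, the pair $(V_w, Y_{ws})$ is locally the product of a ball with $(\bC^2, \bC \times \bC^{\times})$. Let $L_0$ be the pullback of $L$ along $z \mapsto [\dot{w}, (0, z)]$, and let $o: \bC^{\times} \hookrightarrow \bC$. In such a local product, $a_? L$ is the pullback of $o_? L_0$ along $x_2$. In particular $F_?$ is conic. Equation \eqref{FourierStalk} and the K\"unneth formula give
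\begin{align}
(\Phi F_?)_{[\dot{w}, (0,1)]} &\simeq \Gamma_c(\{\re x_1 \geq 0\}, k) \otimes \Gamma_c(\bC, o_? L_0)[2] \simeq 0, \label{Vanish}\\
(\Phi F_?)_{[\dot{w}, (1,0)]} &\simeq \Gamma_c(\{\re x_2 \leq 0\}, o_? L_0), \label{Survive}
\end{align}
because a closed half plane has no compactly supported cohomology.

The complex $\Phi F_?$ is locally constant along $B$-orbits, so by \eqref{Vanish} it vanishes on $Y_{ws}$. Moreover $\Phi F_? \simeq b_? \Phi(a_? L)$ by \ref{Base}. Since $Y_w$ is closed in $Y_w \sqcup Y_{ws}$, this shows
\[(\Phi F_?)|_Y \simeq j_{w?} L_?, \qquad \text{where} \quad L_? \coloneqq (\Phi F_?)|_{Y_w} \in \Loc(Y_w).\]
Let $\gamma: L_! \rightarrow L_*$ be the restriction of $\Phi F_! \rightarrow \Phi F_*$. By adjunction, a map $j_{w!}L_! \rightarrow j_{w*}L_*$ is determined by its restriction to $Y_w$. Hence Lemma \ref{Cone} and Proposition \ref{SelfDual} identify $\bV(j_{ws!}L) \rightarrow \bV(j_{ws*}L)$ with the composite
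\[\bV(j_{w!}L_!) \longrightarrow \bV(j_{w*}L_!) \xrightarrow{\;\gamma\;} \bV(j_{w*}L_*).\]
By induction this is the shift by $[-n_w]$ of
\[(L_!)_{\circ} \xrightarrow{\;d_w\;} (L_!)_{\circ} \xrightarrow{\;\gamma\;} (L_*)_{\circ}.\]

Choose the lift $\dot{s} \in \SL(2)$ sending $(1,0)$ to $(0,1)$. Then
\[[\dot{w}, (0,z)] = \dot{w}\dot{s}\alpha(z)N = (w\alpha)(z)^{-1}\dot{w}\dot{s}N,\]
so the monodromy of $L_0$ is $e^{-w\alpha}$. By \eqref{Survive} and Lemma \ref{Circle} below, the stalk of $\gamma$ is $1 - e^{-w\alpha}$ acting on $L_{\circ}[-1]$. This identification is $R$-linear, because it is natural in $L$ and the functors $L \mapsto L_?$ commute with left monodromy. Finally $n_{ws} = n_w + 1$ and $d_{ws} = (1 - e^{-w\alpha})d_w$.
\end{proof}

It remains to supply the calculation on the punctured line.

\begin{lemma}\label{Circle}
Let $L_0$ be a locally constant complex on $\bC^{\times}$, with stalk $M$ and monodromy $\tau$. Let $D \coloneqq \{\re \leq 0\} \subset \bC$. Then $\Gamma_c(D, o_! L_0) \rightarrow \Gamma_c(D, o_* L_0)$ is naturally identified with $1 - \tau: M[-1] \rightarrow M[-1]$.
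\end{lemma}
\begin{proof}
By \ref{Contract} we have $\Gamma_c(\bC, o_* L_0) \simeq 0$, so the connecting map $\Gamma_c(D, o_* L_0) \rightarrow \Gamma_c(\bC - D, L_0)[1]$ is an isomorphism. By naturality of connecting maps, the map in question becomes the connecting map
\[\Gamma_c(D - 0, L_0) \rightarrow \Gamma_c(\bC - D, L_0)[1]\]
for $\Gamma_c(\bC^{\times}, L_0)$. In polar coordinates, the factor $\bR_{>0}$ contributes a shift $[-1]$, and the circle is cut into a closed arc and an open arc. The connecting map for these arcs is the difference of the two transports from one arc to the other, which is $1 - \tau: M \rightarrow M$.
\end{proof}

\section{Two determinants}\label{Determinants}
Here we compare the determinant of restriction to the strata with that of Steinberg's monomials. Put $E \coloneqq \Hom(\Xi, \Xi) = \bV(\Xi)$.

\subsection{Restriction to strata}
Proposition \ref{Key} and \eqref{Stalk} give isomorphisms, natural in $L \in \Loc(Y_w)$,
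\[\Hom(j_w^* \Xi, L) \simeq \bV(j_{w*}L) \simeq \Hom(R_{Y_w}[n_w], L).\]
Hence $j_w^* \Xi \simeq R_{Y_w}[n_w]$ by Yoneda. Restricting endomorphisms defines
\[\res_w: E \rightarrow \End(j_w^* \Xi) = R,\]
which is also the map $\bV(\Xi) \rightarrow \bV(\nabla_w)$ induced by the unit $\Xi \rightarrow j_{w*}j_w^* \Xi \simeq \nabla_w$. On bimonodromy it is given by
\beq \label{ResMonodromy} \res_w(r \otimes r') = r \, w(r').\eeq

\begin{proposition}\label{Triangular}
The complex $E$ is a free $R$-module of rank $|W|$ in degree $0$. In a suitable basis, $\res: E \rightarrow \prod_W R$ has determinant $d$. In particular $\res$ is injective.
\end{proposition}
\begin{proof}
List $W$ as $w_1, w_2, \dots$ in order of nonincreasing length. Then $Y_{w_1} \cup \dots \cup Y_{w_i}$ is open. Let $\Xi_i$ be the extension by zero of the restriction of $\Xi$ to this subset, so that there are triangles
\[\Xi_{i-1} \rightarrow \Xi_i \rightarrow \Delta_{w_i}, \qquad \Xi_0 = 0, \qquad \Xi_{|W|} = \Xi.\]
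By Proposition \ref{Key}, the complex $\bV(\Delta_w)$ is free of rank one in degree $0$, and has a generator mapping to $d_w \in R = \bV(\nabla_w)$. So each $\bV(\Xi_i)$ lies in degree $0$, and these modules filter $E$ with quotients $\bV(\Delta_{w_i})$. Lifting the chosen generators to $b_i \in \bV(\Xi_i)$ gives a basis of $E$.

The endomorphism $b_i$ factors through $\Xi_i$, so $\res_{w_j}(b_i) = 0$ for $j > i$. The composite $\Xi_i \rightarrow \Xi \rightarrow \nabla_{w_i}$ equals $\Xi_i \rightarrow \Delta_{w_i} \rightarrow \nabla_{w_i}$, since the two agree on $Y_{w_i}$. Therefore $\res_{w_i}(b_i) = d_{w_i}$, and the matrix of $\res$ is triangular with determinant $d$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $\res$ is injective, \eqref{ResMonodromy} shows that bimonodromy factors through a ring homomorphism $R \otimes_{R^W} R \rightarrow E$.

Because the center is connected, there are coweights $\omega_s \in \Lambda$ dual to the simple roots. For $v \in W$, define
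\[\lambda_v \coloneqq \sum_{s \, : \, sv < v} \omega_s \qquad \text{and} \qquad m_v \coloneqq e^{v^{-1}\lambda_v} \in R.\]
Let $c \in R$ be the determinant of the endomorphisms $1 \otimes m_v$ with respect to the basis of Proposition \ref{Triangular}. Applying $\res$ gives
\beq \label{Compare} \det\big(u(m_v)\big)_{u, v \in W} = c \, d.\eeq
Lemma \ref{Steinberg} below says that $c$ is a unit. So the $1 \otimes m_v$ are a basis of $E$.

It remains to see that they span $R \otimes_{R^W} R$. Given $r \in R$, expand $1 \otimes r$ in this basis of $E$, with coefficients $c_v \in R$. By \eqref{ResMonodromy},
\[u(r) = \sum_v c_v \, u(m_v) \qquad \text{for all } u \in W.\]
This linear system has a unique solution, by \eqref{Compare}, and $W$ permutes its equations. Hence $c_v \in R^W$, and the equation for $u = 1$ shows that the $m_v$ span $R$ over $R^W$. Thus $R \otimes_{R^W} R \rightarrow E$ takes a spanning set to a basis, so it is an isomorphism. \qed

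\medskip

The last ingredient is Steinberg's comparison of extreme terms \cite{St}.

\begin{lemma}\label{Steinberg}
If $c \in R$ satisfies \eqref{Compare}, then $c = e^{\mu}$ for $\mu \coloneqq \sum_v \lambda_v$.
\end{lemma}
\begin{proof}
Totally order $\Lambda$ by an embedding into $\bR$ that is positive on the positive coroots. Let $w_0 \in W$ be the longest element. Since $\lambda_v$ is dominant, the exponent of $u(m_v) = e^{uv^{-1}\lambda_v}$ lies between $w_0\lambda_v$ and $\lambda_v$. So all exponents of the determinant lie between $w_0\mu$ and $\mu$.

The exponent of $u(m_v)$ equals $\lambda_v$ exactly when $u \in W_v v$, where the stabilizer $W_v$ of $\lambda_v$ is generated by those $s$ with $sv > v$. But $v$ is the unique shortest element of $W_v v$. So the coefficient of $e^{\mu}$ in the determinant is the determinant of a unitriangular matrix, and equals $1$.

Each $s$ satisfies $sv < v$ for half of the $v \in W$, so $\mu = \frac{|W|}{2} \sum_s \omega_s$. As $\sum_s \omega_s - \rho$ is $W$-invariant, $\mu - w_0\mu = |W|\rho$. Therefore $d$ has highest term $1$ and lowest term $\pm e^{w_0\mu - \mu}$. Comparing highest terms in \eqref{Compare}, the highest term of $c$ is $e^{\mu}$. Comparing lowest terms, the lowest exponent of $c$ is at least $\mu$.
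\end{proof}

\subsection{Example}
For $G = \PGL(2)$ we have $\alpha = 2\omega$, and Steinberg's monomials are $1$ and $e^{-\omega}$. The diagonal entries of $\res$ are $d_1 = 1$ and $d_s = 1 - e^{-\alpha}$, and \eqref{Compare} reads
\[\det \begin{pmatrix} 1 & e^{-\omega} \\ 1 & e^{\omega} \end{pmatrix} = e^{\omega}(1 - e^{-\alpha}).\]

\appendix

\section{Disconnected center}\label{Disconnected}
Proposition \ref{Triangular} holds for every $G$, so the same argument proves the variant stated in the appendix of \cite{T}. Let $Z$ be a finite central subgroup such that $G/Z$ has connected center. Let $\Lambda' \supset \Lambda$ be the coweights of $T/Z$, and grade $R' \coloneqq k[\Lambda']$ by $\Lambda'/\Lambda$. The action of $W$ preserves this grading. A subscript $0$ denotes the part of total degree zero, or equivalently the invariants of the Cartier dual of $Z$.

The antidiagonal $Z \subset T \times T$ acts trivially on $Y$. Monodromy for the quotient torus gives a map $(R' \otimes R')_0 \rightarrow E$, which again satisfies \eqref{ResMonodromy}.

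\begin{proposition}
This map induces an isomorphism $(R' \otimes_{(R')^W} R')_0 \simeq \Hom(\Xi, \Xi)$.
\end{proposition}
\begin{proof}
By the proof of Theorem \ref{main} for $G/Z$, the ring $R' \otimes_{(R')^W} R'$ embeds in $\prod_W R'$ and has the $R'$-basis $m_v^{-1} \otimes m_v$. These elements have degree zero, so they are an $R$-basis of the degree zero part. Since $\res$ is injective, monodromy factors through that part. By Lemma \ref{Steinberg}, the restrictions of the $m_v^{-1} \otimes m_v$ have determinant a monomial times $d$. So their determinant with respect to the basis of Proposition \ref{Triangular} is a monomial lying in $R$, hence a unit.
\end{proof}

\end{document}
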